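\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}

\title{Thermodynamic constraints on the nonequilibrium response of diffusions on networks and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For diffusion on a circle, the static response to a change in mobility is limited by $\tanh(\cF/4)$, where $\cF$ is the thermodynamic force. We determine what replaces this limit in more general state spaces. On any network it becomes one such term per independent cycle, and this value is attained. On a torus of dimension two or more, no limit in terms of $\cF$ alone exists, even for a Brownian particle in a tilted periodic potential. Instead, the response in an arbitrary landscape of height $\Delta U$ is bounded by a polynomial in $\cF e^{\Delta U/2}$. We find the optimal scaling at weak driving and, up to logarithms, at strong driving.
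\end{abstract}

\maketitle

\emph{Introduction.}\ At equilibrium, the fluctuation-dissipation theorem (FDT) allows a response to be read off from spontaneous fluctuations~\cite{Kubo}. Driven steady states obey formal analogues~\cite{Agarwal,Baiesi,SeifertSpeck}, but these involve correlations that are seldom accessible. It is therefore useful to know how large a departure from the FDT a given driving can support.

Owen, Gingrich and Horowitz answered this question for a single kinetic barrier of a Markov jump process~\cite{OGH}. Gao, Chun and Horowitz did so for diffusions on a circle, where the response to a mobility perturbation is at most $\tanh(|\cF|/4)$~\cite{GCH22}. Local perturbations have since been understood in more detail~\cite{Martins,Aslyamov,Bao}, and coordinated changes of many rates have been related to the size and topology of the state space~\cite{OH,Fancher}. A separate line of work limits response through entropy production and time-integrated fluctuations~\cite{Dechant,Ptaszynski,Chun26,Vu}. Those inequalities hold in any dimension, but they require dynamical information about the steady state.

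Constraints in terms of the driving force have been harder to extend beyond the circle. For general multi-edge perturbations, the bounds of Ref.~\cite{OGH} grow with the number of perturbed edges, or involve a round-trip affinity that can far exceed that of any cycle. Both diverge in the continuum limit above one dimension. There, force bounds are available for a flat landscape with constant mobility and uniform force~\cite{GCH24}. That work asks whether the force limits the response in general, and leaves arbitrary potentials open.

We address both problems with one method, which follows the flux through the level sets of a solution of the backward equation and needs no formula for the steady state. For networks it gives sharp bounds that contain those of Ref.~\cite{GCH22}. In higher dimensions it gives a bound for every landscape, mobility and force field. Explicit constructions then show that the force alone is not enough, which answers the question of Ref.~\cite{GCH24}.

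\emph{Setup.}\ In units where $k_BT=1$, let the probability density obey
\begin{equation}\label{FPE}
\partial_t\rho=-\nabla\cdot\{\hat\mu[(F-\nabla U)\rho-\nabla\rho]\}.
\end{equation}
The mobility $\hat\mu(x)$ is symmetric and positive definite, $U(x)$ is the energy landscape, and $F(x)$ is the driving force. All three are smooth. We write the steady-state density as $\pi=e^{\phi-U}$ and its current as $J=a(F-\nabla\phi)$, with $a=\pi\hat\mu$. Since $\pi$ denotes the density, we use $\kappa=6.283\ldots$ for the circumference of the unit circle.

We treat two kinds of state space. A \emph{network} is a finite connected graph whose edges are intervals. Equation~\eqref{FPE} holds on each edge. At the vertices, $U$ and $\rho$ are continuous and the current is conserved. The number of independent cycles, $n\ge1$, is the number of edges minus the number of vertices plus one. Each simple cycle $C$ has a thermodynamic force $\cF_C=\oint_CF\,dx$, and we define
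\begin{equation}
\cF_{\max}=\max_C|\cF_C|,\qquad \cA=\int\frac{|J|}{a}\,dx .
\end{equation}
Thus $\cA$ adds up the unsigned affinities of all the edges.

On a \emph{torus} of side $L$ and dimension $D\ge2$, we define
\begin{equation}
\cF=L\max|F|,\quad K=\frac{\mu_+}{\mu_-}e^{\Delta U},\quad \Lambda=\cF\sqrt K .
\end{equation}
Here $\Delta U=\max U-\min U$, and $\mu_\pm$ are the extreme eigenvalues of $\hat\mu$ over the torus. We call $K$ the contrast.

\emph{Limits to steady-state response.}\ Following Ref.~\cite{GCH22}, we separate perturbations of the mobility, $\hat\mu\to(1+\lambda V)\hat\mu$, from those of the force, $F\to F+\lambda G$. Energy perturbations reduce to the former, as recalled below. A constant $V$ only rescales time, so we normalize $0\le V(x)\le1$. We denote the responses $\partial_\lambda\langle Q\rangle$ of a bounded observable by $R_\mu$ and $R_F$. For nonnegative observables with positive means, we denote $\partial_\lambda\ln(\langle Q_1\rangle/\langle Q_2\rangle)$ by $\cR_\mu$ and $\cR_F$.

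Our first prediction holds on every network and for every $V$:
\begin{equation}\label{cycles}
|\cR_\mu|\le n\tanh\frac{\cA}{4n}\le n\tanh\frac{\cF_{\max}}{4}.
\end{equation}
If $V$ is the indicator function of a region that meets the rest of the network at $w\ge1$ points, then also
\begin{equation}\label{boundary}
|\cR_\mu|\le(w-1)\tanh\frac{\cF_{\max}}{4}.
\end{equation}
Force perturbations obey
\begin{equation}\label{force}
|\cR_F|\le\int|G|\,dx .
\end{equation}
On the circle, where $n=1$, these are the inequalities of Ref.~\cite{GCH22}.

Our second prediction holds for every diffusion \eqref{FPE} on the torus:
\begin{align}
|R_\mu|&\le\cB(\Lambda)\sqrt{\Var\,Q},\label{upper}\\
|R_F|&\le\frac{2L\max|G|}{\cF}\,\cB(\Lambda)\sqrt{\Var\,Q}.\label{upperF}
\end{align}
The function $\cB$, given in Eq.~\eqref{Bdef}, depends only on $D$. It satisfies
\begin{equation}\label{Bscale}
\cB=\frac{\Lambda}{2\kappa}+O(\Lambda^2),\qquad \cB\le C_D(\Lambda+\Lambda^{D+2}).
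\end{equation}

Our last predictions concern how large the response can actually be. Let $R^*(\cF,K)$ be the supremum of $|R_\mu|$ over all $V$, all $|Q|\le1$, and all systems on the torus with force at most $\cF$ and contrast at most $K$. There is a universal $c>0$ such that, for every $\cF>0$ and $K\ge48$,
\begin{equation}\label{lower}
R^*(\cF,K)\ge c\,\cF\sqrt K .
\end{equation}
This remains true if we allow only constant isotropic mobility and uniform force. Finally, for fixed $K$ above a constant depending on $D$, and for large $\cF$,
\begin{equation}\label{strong}
c_D'\,\frac{\cF^D}{(\ln\cF)^{D-1}}\le R^*(\cF,K)\le C_{K,D}\,\cF^D .
\end{equation}
All proofs are in the Supplemental Material. We now look at what the predictions mean.

\emph{Saturation on networks.}\ Take a circle with $U=0$, constant mobility and uniform force $f=\cF/L>0$. Under a mobility perturbation its steady state is $\pi(x)\propto\int_0^Le^{-fu}\,du/\mu(x+u)$. If $V$ is the indicator of $(0,L/2)$, differentiation gives
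\begin{equation}
\partial_\lambda\ln\frac{\pi(L/2)}{\pi(0)}=\frac{1-e^{-\cF/2}}{1+e^{-\cF/2}}=\tanh\frac{\cF}{4}.
\end{equation}
Now chain $n$ copies, gluing the point $L/2$ of each to the point $0$ of the next. No net current passes between circles, so each keeps its own steady-state profile and the density ratios multiply. The ratio between the two ends has $\cR_\mu=n\tanh(\cF/4)$. Since $\cA=n\cF$, $\cF_{\max}=\cF$ and $w=n+1$, equality holds in \eqref{cycles} and \eqref{boundary} for every $n$ and $\cF$.

Both bounds also apply to Markov jump processes, where they improve on Ref.~\cite{OGH}. Its Eq.~(20) has the form \eqref{boundary}, with $\cF_{\max}$ replaced by the largest affinity of a round trip between two states. For general observables that affinity is at least $\cF_{\max}$, and in our chain it is $n\cF_{\max}$. Adding single-edge bounds instead gives a prefactor equal to the number of perturbed unbranched segments, and a network can have about $3n$ segments. The limiting bound $|\cR_\mu|\le n$ already follows from the matrix-tree theorem, because a spanning tree omits $n$ edges. The new content of \eqref{cycles} is its sharp dependence on the driving.

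\emph{Unlimited response in two dimensions.}\ The chain suggests that a plane, which has room for any number of cycles, admits no bound in terms of $\cF$. An exactly solvable model confirms this. Set $L=1$, $U=0$ and $F=fe_x$ with $f>0$. Choose an integer $N\ge2$, and put $k=\lceil f/\kappa\rceil$, $b=f/(\kappa k)$, $X=\kappa kx$ and $Y=\kappa kNy$. Let the mobility be the matrix $\hat A$ with entries
\begin{equation}\label{model}
\begin{split}
A_{xx}&=1-\tfrac16\sin X\cos Y,\\
A_{xy}&=\tfrac{1}{6N}\cos X\sin Y,\\
A_{yy}&=N^{-2}\left[1+\tfrac16(b\cos X-\sin X)\cos Y\right].
\end{split}
\end{equation}
The steady state is uniform. For $Q=N^2A_{yy}\sin\kappa y$, which obeys $|Q|\le5/4$, and $V=(1+\cos X\sin Y\cos\kappa y)/2$, the response is
\begin{equation}\label{exact}
R_\mu=\frac{fN}{96\kappa}.
\end{equation}
It diverges with $N$ at any fixed force. A finely layered potential with $e^{\Delta U}\le12N^2$ can imitate this mobility, which gives \eqref{lower} for an ordinary Brownian particle.

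\emph{Energy perturbations.}\ The function $e^\phi$ depends on $\hat\mu$ and $U$ only through $\hat\mu e^{-U}$, up to normalization. The response to $U\to U-\lambda V$ is therefore~\cite{Graham,Chun21,GCH22}
\begin{equation}
R_U=\Cov(Q,V)+R_\mu ,
\end{equation}
and each of our statements about $R_\mu$ is a statement about the violation of the FDT.

For example, consider a Brownian particle with constant isotropic mobility in a weakly tilted periodic potential, with $|Q|\le1$. On the circle the violation is $O(\cF)$ whatever the potential. For $D\ge2$, Eqs.~\eqref{upper} and \eqref{lower} show that the smallest landscape height allowing a violation of any prescribed size is
\begin{equation}
\Delta U=2\ln(1/\cF)+O(1),\qquad\cF\to0 .
\end{equation}

\emph{Discussion.}\ The limit found on the circle belongs to a single cycle, and the contributions of different cycles can add. On a network, topology counts these contributions. In higher dimensions, the proof of \eqref{upper} counts slow relaxation modes instead, and their number is limited by $\Lambda$. The largest possible response is of order $\Lambda$ when $\Lambda\le1$, and of order $\cF^D$, up to logarithms, under strong driving at fixed contrast.

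Some questions remain. When both $K$ and $\Lambda$ are large, we have not determined the optimal exponent in \eqref{Bscale}. It lies between $D$ and $D+2$ for a bound uniform in $K$. The lower bound in \eqref{strong} uses a nonuniform force and an anisotropic mobility, so a uniform tilt may permit less. The constants on the torus are not optimized, and we have not treated current observables or finite frequencies.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

We first obtain a response formula and an identity for level sets. From these we derive the network bounds and the upper bounds on the torus. We then construct the examples behind the lower bounds, and close with Markov jump processes.

\section{Setup}

Conservation of the steady current means that $\int J\cdot\nabla h=0$ for every function $h$. We use this fact throughout.

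On the torus, let $d\nu=(Q-\langle Q\rangle)\pi\,dx$. On a network, let $\nu=\delta_x-\delta_y$ for two distinct points. Define $g$, up to a constant, by
\begin{equation}\label{weak}
\int(\nabla\chi\cdot a\nabla g-\chi\,J\cdot\nabla g)=\int\chi\,d\nu\qquad\text{for all }\chi\in H^1 .
\end{equation}
The second term vanishes for $\chi=g$, so the Lax--Milgram theorem gives existence and uniqueness. On the torus, \eqref{weak} is the backward equation $-\cL^\dagger g=Q-\langle Q\rangle$, where $\pi\cL^\dagger g=\nabla\cdot(a\nabla g)+J\cdot\nabla g$.

Choose $\chi=\partial_\lambda\ln\pi$. The change in the current, $\partial_\lambda J=VJ+aG+\chi J-a\nabla\chi$, is conserved. Integrating it against $\nabla g$ gives the standard response formula (cf.\ Refs.~\cite{Agarwal,Chun26})
\begin{equation}\label{resp}
\int\chi\,d\nu=\int(VJ+aG)\cdot\nabla g .
\end{equation}
On the torus, the left side is $\partial_\lambda\langle Q\rangle$. On a network it is $\partial_\lambda\ln[\pi(x)/\pi(y)]$. Averaging this over $x$ and $y$, drawn from $Q_1\pi/\langle Q_1\rangle$ and $Q_2\pi/\langle Q_2\rangle$, gives $\cR$. It therefore suffices to treat two points.

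Replacing $V$ by $V-1/2$ shows that
\begin{equation}\label{half}
\Big|\int VJ\cdot\nabla g\Big|\le\frac12\int|J\cdot\nabla g|,
\end{equation}
with equality when $V$ is the indicator of $\{J\cdot\nabla g>0\}$.

Next choose $\chi=\Theta(g)$, where $\Theta'=\theta$ is any bounded function. The term containing $J$ again vanishes, leaving
\begin{equation}\label{level}
\int\theta(g)\,\nabla g\cdot a\nabla g=\int\theta(s)\,m(s)\,ds,\qquad m(s)=\nu(\{g>s\}).
\end{equation}
Thus the diffusive flux through the level $g=s$ is $m(s)\ge0$, however strong the driving. On graphs, this is the conservation law behind the square and trapezoid tilings of Refs.~\cite{BSST,Kenyon}.

\section{Perturbations on networks}

\subsection{Flux through a level}

We may assume $J\not\equiv0$, since otherwise $\cR_\mu=0$. Make $x$ and $y$ vertices, which does not change $n$. Orient each current-carrying edge along its current, so that $J_e\ge0$ and $\cF_C=\oint_CJ/a\,dx$ for a directed cycle.

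Every vertex on a current-carrying edge then has an outgoing edge. At any other vertex, orient the first edge of a shortest path to the current-carrying edges away from that vertex. Orient the remaining edges arbitrarily. Now every vertex has at least one outgoing edge.

On each edge, $(ag')'+J_eg'=0$, so $g$ is constant or strictly monotone. Call a nonconstant edge \emph{ascending} or \emph{descending} according to the behavior of $g$ along its orientation. Regard $i_e=a|g'|$ as a function of the level $s=g$. The edge equation becomes
\begin{equation}\label{slope}
\frac{di_e}{ds}=\begin{cases}+J_e&\text{on descending edges},\\-J_e&\text{on ascending edges}.\end{cases}
\end{equation}

Let $s$ lie in the range of $g$ and not be a vertex value. Equation~\eqref{level} says that the sum of $i_e$ over the edges crossing $s$ equals $m(s)$. This sum is positive and $m$ takes only the values $0,\pm1$, so
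\begin{equation}\label{unit}
\sum_e i_e(s)=1 .
\end{equation}
It follows that $g$ is largest at $x$ and smallest at $y$. At every other vertex, \eqref{weak} says that the total $i$ on the edges lying above it in $g$ equals the total on those lying below.

In particular $a|g'|\le1$ everywhere. With \eqref{resp}, this proves the force bound \eqref{force}.

We shall also use an elementary inequality. For a set $P\subset(0,1)$ of length $|P|$,
\begin{equation}\label{artanh}
\int_P\frac{dp}{p(1-p)}\ge4\,\mathrm{artanh}\,|P| ,
\end{equation}
because the integral is smallest for the interval centered on $1/2$.

\subsection{Bound by the number of cycles}

Let $j(s)$ be the total current on the descending edges that cross level $s$. By conservation, the ascending edges carry the same total. Let $p(s)$ be the sum of $i_e$ over the descending edges. Then \eqref{half} and \eqref{slope} give
\begin{equation}
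|\cR_\mu|\le\int j\,ds,\qquad \frac{dp}{ds}=j\quad\text{between vertex values}.
\end{equation}
Since $dx/a=ds/i_e$, the part of $\cA$ lying in an interval $T$ of levels is at least
\begin{equation}\label{AT}
\cA_T=\int_T\sum_e\frac{J_e}{i_e}\,ds\ge\int_T\Big(\frac jp+\frac j{1-p}\Big)ds=\int_T\frac{j\,ds}{p(1-p)},
\end{equation}
where the integrands are zero wherever $j=0$.

The function $p$ can jump at vertex values. The key observation is that a vertex $v\ne x,y$ with exactly one outgoing edge cannot lower $p$ as $s$ increases. To see this, note that descending edges below $v$ and ascending edges above $v$ are all outgoing. There are two cases.
\begin{itemize}
\item If the outgoing edge is not descending, no descending edge lies below $v$. Then $p$ loses nothing at $v$.
\item If the outgoing edge is descending, every edge above $v$ is descending. Then $p$ gains the entire flux through $v$, and loses at most that much.
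\end{itemize}

The sum of $(\text{out-degree}-1)$ over all vertices is $n-1$, and no term is negative. Hence at most $n-1$ vertices have two or more outgoing edges. Their levels cut the range of $g$ into at most $n$ intervals $T$, on each of which $p$ is nondecreasing.

On such an interval, $p$ sweeps continuously through a set of length $\int_Tj\,ds$, without retracing it. Equations~\eqref{artanh} and \eqref{AT} give $\int_Tj\,ds\le\tanh(\cA_T/4)$. Summing over $T$ and using the concavity of $\tanh$ proves the first inequality in \eqref{cycles}.

For the second, choose a directed simple cycle of current-carrying edges and subtract its smallest current from all of its edges. This lowers the number of independent cycles in the support of $J$ by at least one. Repeating the step yields
\begin{equation}\label{decomp}
J=\sum_C\alpha_C\,1_C,\qquad\alpha_C>0,
\end{equation}
with at most $n$ directed cycles. They cover every current-carrying edge, so $\cA\le\sum_C\cF_C\le n\cF_{\max}$.

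\subsection{Bound by the number of boundary points}

Let $V$ be the indicator of a region $S$, and make its $w$ boundary points vertices. For any conserved current, consider its net downward flow through level $s$ along the edges of $S$. This flow can change only when $s$ passes the level of a boundary point, and it vanishes above and below all such levels. Denote it by $j_S$ for the current $J$, and by the integer $k_C$ for the unit current $1_C$. Then $\cR_\mu=-\int j_S\,ds$, and at most $w-1$ intervals $T$ contribute. On each of them, $j_S$ and all $k_C$ are constant.

Fix such an interval with $j_S\neq0$. Exchanging $S$ and its complement if necessary, assume $j_S>0$. Now let $p=\sum_{e\in S}i_e$. It is continuous on $T$, because no vertex at these levels meets both $S$ and its complement. Its slope is $j_S$.

Let $\tilde J$ be the part of \eqref{decomp} made of the cycles with $k_C>0$, and let $\tilde\jmath=\sum_{k_C>0}\alpha_Ck_C$. Then $0\le\tilde J\le J$, $\tilde\jmath\ge j_S$, and $\tilde\jmath\ge\sum_{k_C>0}\alpha_C$. The current $\tilde J$ carries $\tilde\jmath$ down through $S$ and the same amount up through the complement. Applying the Cauchy--Schwarz inequality to these two groups of edges gives
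\begin{equation}
\tilde\jmath\,\cF_{\max}\ge\sum_{k_C>0}\alpha_C\cF_C=\int\frac{\tilde JJ}{a}\,dx\ge\int_T\sum_e\frac{\tilde J_e^2}{i_e}\,ds\ge\int_T\frac{\tilde\jmath^{\,2}\,ds}{p(1-p)} .
\end{equation}
Hence $\cF_{\max}\ge\int_Tj_S\,ds/[p(1-p)]$, and \eqref{artanh} gives $\int_Tj_S\,ds\le\tanh(\cF_{\max}/4)$. Summing over the intervals proves \eqref{boundary}.

\section{Upper bounds on the torus}

Choose units with $L=\mu_+=1$, and write $f=\cF>0$. For a Lipschitz function $\psi$, define
\begin{equation}
M[\psi]=\int\pi\psi^2,\qquad\cE[\psi]=\int\nabla\psi\cdot a\nabla\psi,\qquad\Sigma[\psi]=\int\psi^2\,J\cdot a^{-1}J .
\end{equation}
Note that $\Sigma[1]$ is the entropy production rate.

\subsection{Deviation from the Boltzmann distribution}

For any bounded $\theta\ge0$, conservation gives $\int\theta(\phi)e^{-\phi}J\cdot\nabla\phi=0$. Inserting $e^{-\phi}J=e^{-U}\hat\mu(F-\nabla\phi)$ and applying the Cauchy--Schwarz inequality, we find
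\begin{equation}\label{layer}
\int\theta(\phi)|\nabla\phi|^2\le\Lambda^2\int\theta(\phi).
\end{equation}

We now use a classical rearrangement argument~\cite{Talenti}. Let $v(s)$ be the volume of $\{\phi>s\}$ and $P(s)$ its perimeter. Take $\theta$ to be the indicator of $(s_1,s_2]$. The coarea formula and \eqref{layer} give
\begin{equation}
\int_{s_1}^{s_2}P\,ds=\int\theta(\phi)|\nabla\phi|\le\Lambda[v(s_1)-v(s_2)],
\end{equation}
so $P\le-\Lambda v'$ almost everywhere. The isoperimetric inequality on the torus states that $P\ge\gamma_D\min(v,1-v)^{1-1/D}$ for some $\gamma_D>0$. Dividing and integrating over $s$ yields
\begin{equation}\label{H}
\max\phi-\min\phi\le H\equiv c_D\Lambda,\qquad c_D=\int_0^1\frac{dv}{\gamma_D\min(v,1-v)^{1-1/D}}=\frac{2^{1-1/D}D}{\gamma_D}.
\end{equation}

This has two consequences. First, $\max\pi/\min\pi\le e^{\Delta U+H}$. Comparison with the Poincar\'e inequality of the flat torus, as in Ref.~\cite{Holley}, gives $\Var\,g\le Ke^H\cE[g]/\kappa^2$. Since $\cE[g]=\Cov(Q,g)$ by \eqref{weak},
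\begin{equation}\label{energy}
E\equiv\cE[g]\le\frac{Ke^H}{\kappa^2}\Var\,Q .
\end{equation}

Second, let $\bar\phi$ be the midpoint of the range of $\phi$. Integration by parts gives
\begin{equation}
\Sigma[\psi]=\int\psi^2J\cdot F+2\int(\phi-\bar\phi)\,\psi\,J\cdot\nabla\psi ,
\end{equation}
and the Cauchy--Schwarz inequality then gives
\begin{equation}\label{local}
\sqrt{\Sigma[\psi]}\le f\sqrt{M[\psi]}+H\sqrt{\cE[\psi]} .
\end{equation}
In this inequality, $H$ may be replaced by the oscillation of $\phi$ on the support of $\psi$.

At this point one could use $2|R_\mu|\le\sqrt{\Sigma[1]E}$, which is the response uncertainty relation~\cite{Dechant,Ptaszynski,Chun26}. With \eqref{energy}, the result would grow exponentially in $\Lambda$. To obtain polynomial growth, we insert a weight adapted to the slow modes.

\subsection{Counting slow modes}

Call $\psi$ \emph{slow} if $(1+H/2)\sqrt{\cE[\psi]}<f\sqrt{M[\psi]}$. Put $\omega=\psi e^{\phi/2}$, so that $\int e^{-U}\omega^2=M[\psi]$. Using $\nabla\phi=F-a^{-1}J$ and \eqref{local}, a slow function satisfies
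\begin{equation}
\Big(\int e^{-U}\nabla\omega\cdot\hat\mu\nabla\omega\Big)^{1/2}\le\sqrt{\cE}+\tfrac12\big(f\sqrt M+\sqrt\Sigma\big)\le f\sqrt M+(1+H/2)\sqrt{\cE}<2f\sqrt M .
\end{equation}
Hence $\int|\nabla\omega|^2\le4\Lambda^2\int\omega^2$.

The flat Laplacian has eigenvalues $\kappa^2|q|^2$ with $q\in\mathbb Z^D$. At most $(1+4\Lambda/\kappa)^D$ of them are $\le4\Lambda^2$. By the min-max principle, the number of slow functions with disjoint supports is therefore at most $\cN-1$, where
\begin{equation}
\cN=1+(1+4\Lambda/\kappa)^D .
\end{equation}

\subsection{Bound for arbitrary contrast}

Normalize $\Var\,Q=1$. Then $m(s)=\Cov(Q,1_{g>s})\le1/2$. Introduce the coordinate $\tau=\int_{-\infty}^gm(s)\,ds$, which takes values in $[0,E]$. For bounded $\theta$ and Lipschitz $h$, Eq.~\eqref{level} gives
\begin{equation}\label{tau}
\int\theta(\tau)\,\nabla g\cdot a\nabla g=\int_0^E\theta\,dt,\qquad\cE[h(\tau)]\le\frac14\int_0^Eh'^2\,dt .
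\end{equation}

We partition $[0,E]$ in the spirit of Birman and Solomyak~\cite{Birman}. Consider the compact intervals in $(0,E)$ that contain the support of some $h$ for which $h(\tau)$ is slow. At most $\cN-1$ of them are pairwise disjoint. Consequently, some set of at most $\cN-1$ points meets them all: mark the infimum of the right endpoints, discard the intervals containing it, and repeat.

Mark $0$ and $E$ as well. The marked points leave at most $\cN$ gaps. If $h$ vanishes at every marked point, then $h(\tau)$ is not slow. Otherwise its restriction to one gap would be slow, since $M$ and $\cE$ add over the gaps. The truncation $(|h|-\epsilon)_+$ of that restriction would remain slow for small $\epsilon$, with support in a compact interval that misses all marked points.

Let $d(t)$ be the distance to the nearest marked point, and choose the weight $\Psi=\sqrt{f^{-2}+d(\tau)}$. If the gaps have lengths $\ell_k$, then \eqref{tau}, concavity and \eqref{energy} give
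\begin{equation}\label{I}
\int\frac{\nabla g\cdot a\nabla g}{\Psi^2}=\sum_k2\ln\Big(1+\frac{f^2\ell_k}2\Big)\le I\equiv2\cN\ln\Big(1+\frac{\Lambda^2e^H}{2\kappa^2\cN}\Big).
\end{equation}
The second part of \eqref{tau} gives $\cE[\Psi]\le I/16$. Since $\Psi-1/f$ is not slow, the triangle inequality and \eqref{local} yield
\begin{equation}
f\sqrt{M[\Psi]}\le1+\frac{2+H}{8}\sqrt I,\qquad\sqrt{\Sigma[\Psi]}\le1+\frac{2+3H}{8}\sqrt I .
\end{equation}

Finally, apply the Cauchy--Schwarz inequality with weight $\Psi$ to \eqref{half} and \eqref{resp}. This gives $2|R_\mu|\le\sqrt{\Sigma[\Psi]\,I}$ and $|R_F|\le\max|G|\sqrt{M[\Psi]\,I}$. Equations~\eqref{upper} and \eqref{upperF} follow with
\begin{equation}\label{Bdef}
\cB(\Lambda)=\frac{\sqrt I}{2}+\frac{2+3H}{16}\,I .
\end{equation}
For small $\Lambda$ we have $I=\Lambda^2/\kappa^2+O(\Lambda^3)$, and for large $\Lambda$ we have $I=O(\Lambda^{D+1})$. This proves \eqref{Bscale}.

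\subsection{Bound for fixed contrast}

Let $|Q|\le1$ and $f\ge2$. In this subsection, $C$ denotes constants depending only on $K$ and $D$. Let $B$ be any ball of radius $1/(16f)$, and let $kB$ be the concentric ball $k$ times as large. We use two standard estimates for a symmetric matrix field $\hat\sigma$ with eigenvalues in $[1,K]$ and a force with $|F|\le f$.
\begin{itemize}
\item A positive solution of $\nabla\cdot[\hat\sigma(\nabla u-Fu)]=0$ in $8B$ obeys $\sup_{2B}u\le C\inf_{2B}u$ (Ref.~\cite{GT}, Theorem 8.20).
\item A solution of $\nabla\cdot(\hat\sigma\nabla g)+F\cdot\hat\sigma\nabla g=h$ in $2B$ obeys
\[
\mathrm{osc}_B\,g\le Cf^{-1}\Big(\frac1{|2B|}\int_{2B}|\nabla g|^2\Big)^{1/2}+Cf^{-2}\sup|h|
\]
(Ref.~\cite{GT}, Theorem 8.17, combined with the Poincar\'e inequality).
\end{itemize}
With $\hat\sigma$ proportional to $\hat\mu e^{-U}$, they apply to $u=e^\phi$ and to our $g$, for which $|h|\le2K$.

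By the first estimate, $\phi$ and $\ln\pi$ vary by at most $C$ on $2B$. Taking a cutoff function in \eqref{local} then gives $\int_BJ\cdot a^{-1}J\le Cf^2\pi(B)$, where $\pi(B)$ is the probability of $B$.

Let $E(B)=\int_B\nabla g\cdot a\nabla g$. Equation~\eqref{level} and the second estimate give
\begin{equation}
E(B)\le\tfrac12\,\mathrm{osc}_B\,g\le Cf^{-1}\sqrt{E(2B)/\pi(B)}+Cf^{-2}.
\end{equation}
Let $\xi$ be the maximum of $f^2\pi(B)E(B)$ over all such balls. The ball $2B$ is covered by a bounded number of them, each with probability comparable to $\pi(B)$. Hence $\xi\le C(\sqrt\xi+1)$, and so $\xi\le C$.

By the Cauchy--Schwarz inequality, $\int_B|J\cdot\nabla g|\le C$ for every ball. The torus is covered by $O(f^D)$ balls, so \eqref{half} proves the upper bound in \eqref{strong}.

\section{Lower bounds on the torus}

\subsection{The solvable model}

Multiplying the second row and column of \eqref{model} by $N$ gives a matrix within $1/2$ of the identity. The eigenvalues of $\hat A$ therefore lie in $[1/(2N^2),3/2]$. Direct differentiation gives
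\begin{equation}
\partial_xA_{xx}+\partial_yA_{xy}=0,\qquad\partial_xA_{xy}+\partial_yA_{yy}+fA_{xy}=0 .
\end{equation}
The first identity shows that $\pi=1$ and $J=f\hat Ae_x$. The second shows that $\cL^\dagger g=A_{yy}g''$ when $g$ depends only on $y$.

Thus $g=(N/\kappa)^2\sin\kappa y$ solves the backward equation for $Q=N^2A_{yy}\sin\kappa y$, whose mean is zero. Moreover,
\begin{equation}
J\cdot\nabla g=\frac{fN}{6\kappa}\cos X\sin Y\cos\kappa y .
\end{equation}
The square of the trigonometric factor averages to $1/8$, so \eqref{resp} gives \eqref{exact}.

\subsection{Realization by a potential}

We use the following facts about $H$-convergence of uniformly elliptic symmetric coefficients on the unit square (Ref.~\cite{Allaire}, Chap.~1).
\begin{itemize}
\item[(i)] It is local and metrizable, and it is implied by convergence almost everywhere.
\item[(ii)] A fine laminate of scalar coefficients $H$-converges to their arithmetic mean along the layers and their harmonic mean across them.
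\item[(iii)] Suppose $\sigma_l$ $H$-converges to $\hat A$, $v_l\rightharpoonup v$ in $H^1$, and $\nabla\cdot(\sigma_l\nabla v_l)$ is bounded in $L^2$. Then $\sigma_l\nabla v_l\rightharpoonup\hat A\nabla v$ in $L^2$.
\item[(iv)] Any weak-$*$ limit $\bar\sigma$ of such a sequence $\sigma_l$ satisfies $\hat A\le\bar\sigma$.
\end{itemize}

That scalar coefficients can imitate a matrix is due to Marino and Spagnolo~\cite{Marino}. In two dimensions, equal layers with values $\lambda_1\pm\sqrt{\lambda_1(\lambda_1-\lambda_2)}$ produce the eigenvalues $\lambda_1\ge\lambda_2$. Both values lie in $[\lambda_2/2,2\lambda_1]$. Approximate $\hat A$ by constants on small squares, laminate each square, and mollify. By (i) and (ii), we obtain smooth periodic scalars $\sigma_l\in[1/(4N^2),3]$ that $H$-converge to $\hat A$. Along a subsequence $\sigma_l\rightharpoonup\bar\sigma$, and (iv) gives $\bar\sigma\ge A_{xx}\ge5/6$.

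Now take unit mobility, force $fe_x$, and potential $U_l=-\ln\sigma_l$, so that $e^{\Delta U_l}\le12N^2$. Keep the same $V$ and use the observable $\tilde Q=Q/\bar\sigma$, for which $|\tilde Q|\le3/2$.

Write $\pi_l=\sigma_lu_l$. By \eqref{layer} and \eqref{H}, the $u_l$ are bounded in $H^1$ and uniformly bounded above and below. By \eqref{energy}, the mean-zero backward solutions $g_l$ are bounded in $H^1$. Pass to a subsequence along which $u_l\to u$ and $g_l\to g_\infty$, weakly in $H^1$ and strongly in $L^2$.

With $v_l=e^{-fx}u_l$, the current is $J_l=-e^{fx}\sigma_l\nabla v_l$. Conservation gives $\nabla\cdot(\sigma_l\nabla v_l)=-f\sigma_l\partial_xv_l$, which is bounded in $L^2$. By (iii), $J_l\rightharpoonup\hat A(fue_x-\nabla u)$. This limit is conserved on the torus, so $u$ is a multiple of the steady state of the solvable model. Hence $u$ is the constant $1/\int\bar\sigma\ge1/3$, and $J_l\rightharpoonup uJ$. It also follows that $\langle\tilde Q\rangle_l\to u\int Q=0$.

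The backward equation reads
\begin{equation}
-\nabla\cdot(\sigma_l\nabla g_l)=f\sigma_l\partial_xg_l+\sigma_l\big(\tilde Q-\langle\tilde Q\rangle_l\big).
\end{equation}
Its right side is bounded in $L^2$. By (iii), its limit is the backward equation of the solvable model with source $Q$, so $g_\infty=g$. Integrating \eqref{resp} by parts, we conclude that
\begin{equation}
R_{\mu,l}=-\int g_l\,J_l\cdot\nabla V\ \longrightarrow\ -u\int g\,J\cdot\nabla V=\frac{ufN}{96\kappa}\ge\frac{fN}{288\kappa}.
\end{equation}
Choosing $N=\lfloor\sqrt{K/12}\rfloor$ and rescaling $\tilde Q$ proves \eqref{lower} for $D=2$. For $D>2$, let everything be independent of the other coordinates.

\subsection{Strong driving}

Here we confine the particle to a long folded tube that carries two opposing currents. Implied constants depend only on $D$.

Take a cubic grid of small spacing $10r$ on the unit torus, with an even number of sites per side. Choose a closed path that visits each site once, and round its corners smoothly with curvature at most $1/(2r)$. The path has length $\ell\asymp r^{1-D}$. Its $r$-neighborhood is an embedded tube, with a coordinate $y$ of period $\ell$ along it and transverse coordinates $z\in\mathbb R^{D-1}$, $|z|<r$. These coordinates distort lengths by a bounded factor.

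A change of coordinates preserves the form of \eqref{FPE}. The mobility transforms as a tensor, $F$ as a covector and $\phi$ as a scalar, while $U$ gains the logarithm of the Jacobian. Thus $\cF$ and $K$ change by bounded factors, and we may define the model in tube coordinates.

Put $k=(40D/r)\ln(1/r)$, $U=0$ and $\hat\mu=1+(e_ye_1^T+e_1e_y^T)/2$, where $e_1$ is the direction of $z_1$. Let $\phi=\mathrm{const}-k\min(|z|,r/2)$. Smooth its two kinks over a distance $1/k$, keeping $|\nabla\phi|\le k$ and keeping $\phi$ constant for $|z|\ge r/2$. Define
\begin{equation}
J=-\tfrac12(\partial_{z_1}\pi)\,e_y,\qquad F=\nabla\phi+a^{-1}J .
\end{equation}
This current is conserved, so $\pi=e^\phi$ is the steady state. Moreover, $|F|\le2k$.

Both $J$ and $F$ vanish for $|z|\ge r/2$. We continue $\phi$ as a constant outside the tube, and interpolate $\hat\mu$ and $U$ to the Cartesian values $1$ and $0$ in $3r/4<|z|<r$. The resulting system has $K=O(1)$ and $\cF=O(k)$.

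By construction, $\pi\cL^\dagger y=\tfrac12\partial_{z_1}\pi+J_y=0$ for $|z|<3r/4$. Take
\begin{equation}
g=(\ell/\kappa)^2\sin(\kappa y/\ell)\,\eta(z),
\end{equation}
where the cutoff $\eta$ falls smoothly from one at $|z|=r/2$ to zero at $|z|=3r/4$. Then $-\cL^\dagger g=Q_{\rm in}+Q_{\rm out}$. The part $Q_{\rm in}=\sin(\kappa y/\ell)$ is supported in $|z|<r/2$. The part $Q_{\rm out}=O(\ell^2/r^2)=O(r^{-2D})$ is supported in the shell where $\eta$ varies.

Choose $V$ to saturate \eqref{half}. The region where $|\nabla\phi|=k$ has probability bounded away from zero, so the response of $Q_{\rm in}+Q_{\rm out}$ is
\begin{equation}
\frac12\int|J\cdot\nabla g|\asymp\ell\,\langle|\partial_{z_1}\phi|\rangle\asymp k\ell\asymp\frac{k^D}{(\ln k)^{D-1}} .
\end{equation}
The shell has probability $O(k^{D-1}e^{-kr/2})=O(k^{D-1}r^{20D})$. By \eqref{upper}, the response of $Q_{\rm out}$ is $O(k^{D+2}k^{(D-1)/2}r^{8D})$, which tends to zero. The bounded observable $Q_{\rm in}$ therefore has a response of order $k^D/(\ln k)^{D-1}$. Successive admissible values of $k$ have bounded ratio, so this proves the lower bound in \eqref{strong}.

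\section{Connection to Markov jump processes}

Consider an irreducible jump process with rates $W_{ij}$ from $j$ to $i$, in which every transition has a reverse. Replace the link between $i$ and $j$ by an edge of unit length, directed from $i$ to $j$, with $U=0$ and constants
\begin{equation}
F=\ln(W_{ji}/W_{ij}),\qquad\mu=W_{ij}(e^F-1)/F .
\end{equation}
For $F=0$ we take $\mu=W_{ij}$. Integrating $J=\mu(F\pi-\pi')$ along the edge gives $J=W_{ji}\pi(i)-W_{ij}\pi(j)$. The steady densities at the vertices are therefore proportional to the stationary probabilities of the jump process.

The cycle forces of the two models agree. Scaling $\mu$ on an edge scales both of its rates, which is a symmetric edge perturbation in the sense of Ref.~\cite{OGH}. Thus \eqref{cycles} and \eqref{boundary} hold for jump processes, with no limiting procedure.

Any edge weights $0\le V_e\le1$ are a convex combination of indicators of edge sets, and each such set has at most as many boundary points as there are states. For a process with $N_s$ states, we conclude that
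\begin{equation}
|\cR_\mu|\le\min(n,N_s-1)\tanh(\cF_{\max}/4).
\end{equation}

\end{document}
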